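\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{fact*}{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\title[Local and global nilpotency in $k$-dependent theories]{On local and global nilpotency in $k$-dependent groups and rings}
\author{Claude}
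\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a uniformly locally nilpotent group, Lie ring or associative ring whose theory is $k$-dependent for some $k$ is nilpotent. This establishes, at every level of the $k$-dependence hierarchy, a principle proposed by d'Elb\'ee, Davoust and Tindzogho Ntsiri, who verified it for associative rings and $k\leq 2$. The proof rests on a Diagonal Lemma, by which the iterated commutators of a non-nilpotent example encode arbitrary arrays, just as generic multilinear forms do. We also show that $k$-dependent locally finite groups of finite exponent are nilpotent-by-finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns problems of Burnside type for groups and rings with a \emph{$k$-dependent} theory. The notion is due to Shelah \cite{Sh}. It forbids a single formula from cutting out arbitrary subsets of large $k$-dimensional boxes, and for $k=1$ it is NIP. Its combinatorics was developed in \cite{CPT}, and its consequences for groups and fields in \cite{He16,CH}. Nilpotent groups occur at every level of the hierarchy: for $p>c\geq2$, the generic group of exponent $p$ and class $c$ is $c$-dependent but not $(c-1)$-dependent \cite{DMRS}.

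Call a group or a ring \emph{uniformly locally nilpotent} if every finitely generated substructure is nilpotent, of class bounded in terms of the number of generators. Classical theorems of Levitzki, Zelmanov and Wilson give this property for nilrings of bounded index, for $n$-Engel Lie rings and for locally nilpotent $n$-Engel groups. None of these need be nilpotent. D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} proposed that model-theoretic tameness should close the gap:
\[
\text{uniformly locally nilpotent}\ +\ \text{tame}\ \Longrightarrow\ \text{nilpotent}. \tag{$\dagger$}
\]
For groups, $(\dagger)$ is known in stable theories \cite{DW} and in simple theories \cite{He20}. For $\omega$-categorical rings it is a theorem of Cherlin \cite{Ch}, and for $\omega$-categorical groups it is Wilson's conjecture (see \cite{DT} for recent progress on its Lie analogue). The closest results to ours are the following.

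\begin{fact*}[\cite{DDT}]
An associative nilring of bounded index is nilpotent if it is NIP, or more generally $2$-dependent. An $\omega$-categorical NIP $n$-Engel Lie algebra of characteristic $p>n$ is nilpotent.
\end{fact*}

\noindent The authors of \cite{DDT} expect the first statement to hold in $k$-dependent theories for every $k$, and they leave $(\dagger)$ open for groups and Lie rings already when $k=1$. In Section \ref{sec:nilp} we settle all three cases, for all $k$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $A$ be a uniformly locally nilpotent group, Lie ring or associative ring. If $A$ embeds in a group, respectively a ring, whose theory is $k$-dependent for some $k$, then $A$ is nilpotent.
\end{theorem*}

\noindent Only one formula has to be $k$-dependent, namely $[x,y_1,\ldots,y_k]\neq1$ for groups and $xy_1\cdots y_k\neq0$ for rings. No assumption is made on the characteristic or on torsion.

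Our approach is related to the work of Chernikov and Hempel on multilinear forms \cite{CH}. They show that a generic $(k+1)$-linear form is not $k$-dependent, because its values on a $k$-dimensional box can be prescribed by varying the remaining argument \cite[Theorem 4.1]{CH}. In their type-counting criterion they use indiscernibility to move configurations found at different places onto one common box \cite[Section 3.3]{CH}. We prove an analogue of the first result for the iterated commutator. This map is in general neither multilinear nor generic. However, it becomes multilinear on words of maximal length, and we show that enough genericity is present there.

In Section \ref{sec:actions} we consider a group or a Lie ring $\Gamma$ acting on an abelian group $V$, and write $\hat g$ for the operator $g-1$, respectively $g$. We construct an indiscernible sequence that acts non-nilpotently and study its longest non-vanishing words. In Section \ref{sec:diag} we prove the main technical result.

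\begin{theorem*}[Diagonal Lemma, Theorem \ref{thm:diag}]
Suppose that the action is uniformly locally nilpotent and not nilpotent. For all $k,m\geq1$ there are $x_\eta\in V$, for $\eta\in[m]^k$, and $a_{s,i}\in\Gamma$, for $s\in[k]$ and $i\in[m]$, such that
\[
x_\eta\,\hat a_{1,i_1}\cdots\hat a_{k,i_k}\neq0\iff\eta=(i_1,\ldots,i_k).
\]
\end{theorem*}

\noindent When the operators commute, one can take for $x_\eta$ a maximal monomial with some factors left out, as in the commutative case of \cite{DDT}. In general there is no way to remove a factor from the middle of a word and restore it at the end. Instead we rank the generators and take a longest non-vanishing word that is extremal for the ranking. The linearized Engel identity lets us rearrange this word so that a final segment skips one rank and contains $k$ letters of higher ranks. Replacing any of those letters by one of the skipped rank makes the word vanish, and this produces the zeros of the array. The rearrangement step is a lexicographic argument of the kind introduced for PI-algebras by Shirshov \cite{Shi} and Latyshev \cite{La}.

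In Section \ref{sec:nilp} we deduce the main theorem and its consequences for nilrings and Engel conditions. For rings, the Composition Lemma of \cite{CH} supplies a converse (Corollary \ref{cor:converse}). Finally, in Section \ref{sec:exp} we drop local nilpotency in the case of finite exponent.

\begin{theorem*}[Theorem \ref{thm:exp}]
A locally finite group of finite exponent whose theory is $k$-dependent for some $k$ is nilpotent-by-finite.
\end{theorem*}

\noindent This theorem uses the solution of the restricted Burnside problem and the classification of finite simple groups. It applies in particular to $\omega$-categorical groups, so it also gives the version of Krupi\'nski's \cite[Conjecture 0.2]{Kr} for all $k$.

\subsection*{Notation}
We put $[n]:=\{1,\ldots,n\}$. Operators act on the right. In a group $[g,h]:=g^{-1}h^{-1}gh$. Iterated commutators and products are left-normed. A \emph{ring} is a Lie ring or an associative ring, not necessarily unital. It has class at most $r$ if all products of $r+1$ elements are zero.

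A formula $\varphi(x;y_1,\ldots,y_k)$ \emph{shatters an $m$-box} in a structure if there are $a_{s,i}$ ($s\in[k]$, $i\in[m]$) and $b_S$ ($S\subseteq[m]^k$) such that $\varphi(b_S;a_{1,i_1},\ldots,a_{k,i_k})$ holds exactly when $(i_1,\ldots,i_k)\in S$. The formula is \emph{$k$-dependent} if this fails for some $m$. A structure, or its theory, is $k$-dependent if all such formulas are.

\section{Uniformly locally nilpotent actions}\label{sec:actions}

\subsection{Actions of groups and of Lie rings}

\begin{defn}
An \emph{action} is a two-sorted structure $(\Gamma,V)$, with $V$ an abelian group, of one of two kinds.
\begin{enumerate}
\item $\Gamma$ is a group acting on $V$ by automorphisms. We put $\hat g:=g-1\in\End(V)$.
\item $\Gamma$ is a Lie ring and $V$ is a $\Gamma$-module. We write $\hat g\in\End(V)$ for the operator of $g$. In this case the \emph{group operation} of $\Gamma$ is its addition.
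\end{enumerate}
The action is \emph{nilpotent} if, for some $r$, all products $\hat g_1\cdots\hat g_r$ are zero. For $c:\N\to\N$, it is \emph{$c$-locally nilpotent} if, for all $t$ and $g_1,\ldots,g_t\in\Gamma$, every product of more than $c(t)$ factors from $\{\hat g_1,\ldots,\hat g_t\}$ is zero. It is \emph{uniformly locally nilpotent} if it is $c$-locally nilpotent for some $c$.
\end{defn}

For fixed $c$, being $c$-locally nilpotent is expressed by first-order sentences.

We work in the free associative ring $\Z\langle X_1,\ldots,X_t\rangle$. The $X_i$ are called \emph{letters}, and their products \emph{words}. A \emph{Lie monomial} is an iterated bracket of letters, viewed as an element of this ring through $[a,b]=ab-ba$. Let $\bar g\in\Gamma^t$. For a polynomial $f$, we write $f(\bar g)\in\End(V)$ for the result of substituting $\hat g_i$ for $X_i$. For a Lie monomial $u$, we write $u^\Gamma(\bar g)\in\Gamma$ for the result of substituting $g_i$ for $X_i$ and reading the brackets in $\Gamma$.

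\begin{lemma}\label{lem:lead}
Let $(\Gamma,V)$ be a uniformly locally nilpotent action.
\begin{enumerate}
\item If $h$ is the product of $h_1,\ldots,h_n$ under the group operation, then $\hat h$ is $\sum_i\hat h_i$ plus a sum of products of two or more of the $\hat h_i$.
\item If $u$ is a Lie monomial of degree $d$ and $h=u^\Gamma(\bar g)$, then $\hat h=(u+f)(\bar g)$, where $f$ is an integer combination of words of length greater than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Lie rings both statements hold without error terms. For groups, (1) is the expansion of $\prod_i(1+\hat h_i)-1$. Part (2) follows by induction on $d$ from the identity
\[
[g,h]-1=g^{-1}h^{-1}(\hat g\hat h-\hat h\hat g),
\]
since $g^{-1}=1-\hat g+\hat g^2-\cdots$ is a finite sum, and likewise for $h^{-1}$.
\end{proof}

\subsection{A non-nilpotent indiscernible sequence}
The factors of a long non-zero product may have subsequences whose products are zero, so Ramsey's theorem cannot be applied to them directly. We first choose the factors more carefully, using the following fact.

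\begin{fact}[\cite{Ne}]\label{fac:neumann}
No group is a union of finitely many subgroups of infinite index.
\end{fact}

\begin{prop}\label{prop:indisc}
Let $(\Gamma,V)$ be uniformly locally nilpotent and not nilpotent. In some elementary extension there are $v\in V$ and a sequence $(g_i:i\in\Q)$ in $\Gamma$, indiscernible over $v$, such that $v\hat g_{i_1}\cdots\hat g_{i_r}\neq0$ whenever $i_1<\cdots<i_r$.
\end{prop}

\begin{proof}
We may assume that $(\Gamma,V)$ is $\omega$-saturated. Let $V_j$ be the set of vectors killed by all products of $j$ operators $\hat g$. The $V_j$ form an increasing chain of definable proper submodules. By saturation, $Y:=\bigcup_jV_j$ is not all of $V$.

\begin{claim}
For $x\notin Y$ and $j\in\N$, the subgroup $K:=\{g\in\Gamma:x\hat g\in V_j\}$ has infinite index.
\end{claim}

\begin{proof}
Suppose that the index is finite. Let $\bar x$ be the image of $x$ in $V/V_j$, and let $U$ be the submodule that it generates. We check that $U$ is a finitely generated abelian group.

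If $\Gamma$ is a group, then $U$ is spanned by the finite orbit of $\bar x$. If $\Gamma$ is a Lie ring, write $\Gamma=K+F$ with $F$ finite. Then $U$ is spanned by the vectors $\bar x\hat h_1\cdots\hat h_r$ with $r\geq0$ and $h_i\in K\cup F$. If some $h_i$ is in $K$, commute $\hat h_i$ to the front, where it kills $\bar x$. This expresses the vector through products of $r-1$ operators from $\Gamma$. By induction on $r$, the vectors with all $h_i\in F$ span $U$. Only finitely many of them are non-zero, by local nilpotency.

Thus $\End(U)$ is a finitely generated abelian group. So the additive span of the operators $\hat g|_U$ is already the span of finitely many of them. By local nilpotency, there is $r$ such that every product of $r$ operators kills $U$. Then $x\in V_{j+r}$, a contradiction.
\end{proof}

Let $x_1,\ldots,x_n\notin Y$. By the claim and Fact \ref{fac:neumann}, for each $j$ there is $g$ with $x_1\hat g,\ldots,x_n\hat g\notin V_j$. By saturation, a single $g$ works for all $j$.

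Starting from any $v\notin Y$, we can therefore choose $g_1,g_2,\ldots$ in turn so that $v\hat g_{i_1}\cdots\hat g_{i_r}\notin Y$ for all $i_1<\cdots<i_r$. Ramsey's theorem and compactness now give the required sequence.
\end{proof}

\subsection{Words of maximal length}\label{sec:top}
\textbf{Until the end of Section \ref{sec:rearr} we fix a uniformly locally nilpotent action, $v$ and $(g_i:i\in\Q)$ as in Proposition \ref{prop:indisc}, and $q\geq2$ such that $\hat g^q=0$ for all $g\in\Gamma$.}

\begin{defn}
A polynomial $f\in\Z\langle X_1,\ldots,X_t\rangle$ \emph{vanishes} if $v\,f(g_{i_1},\ldots,g_{i_t})=0$ for some, equivalently all, $i_1<\cdots<i_t$. Let $\ell(t)$ be the largest length of a non-vanishing word in $X_1,\ldots,X_t$. A \emph{top word} is a non-vanishing word of length $\ell(t)$. We call $t\geq2$ \emph{critical} if $\ell(t)>\ell(t-1)$.
\end{defn}

\begin{remark}\label{rem:critical}
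We have $t\leq\ell(t)<\infty$, so there are arbitrarily large critical $t$. If $t$ is critical, then every top word contains all $t$ letters. Indeed, by indiscernibility a non-vanishing word that omits a letter has length at most $\ell(t-1)$.
\end{remark}

The next lemma is the usual linearization of the Engel identity. For groups it holds only up to longer words, which is why we work in length $\ell(t)$.

\begin{lemma}\label{lem:engel}
Let $P,R$ be words, possibly empty, and let $u_1,\ldots,u_q$ be Lie monomials, all in $X_1,\ldots,X_t$. If their degrees add up to $\ell(t)$, then
\[
\sum_{\sigma\in\Sym(q)}P\,u_{\sigma(1)}\cdots u_{\sigma(q)}\,R
\]
vanishes.
\end{lemma}

\begin{proof}
Put $\bar g:=(g_1,\ldots,g_t)$ and $h_i:=u_i^\Gamma(\bar g)$. For $I\subseteq[q]$, define a polynomial in new variables $Z_1,\ldots,Z_q$ by
\[
F_I:=\prod_{i\in I}(1+Z_i)-1\quad\text{for groups},\qquad F_I:=\sum_{i\in I}Z_i\quad\text{for Lie rings},
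\]
with the product taken in increasing order. Substituting $\hat h_i$ for $Z_i$ turns $F_I$ into an operator of the form $\hat h$, and so turns $F_I^q$ into zero.

Now $F_I$ arises from $F_{[q]}$ by setting $Z_i=0$ for $i\notin I$. By inclusion--exclusion, $\sum_I(-1)^{q-|I|}F_I^q$ is the sum of those terms of $F_{[q]}^q$ which contain every $Z_i$. It therefore equals $\sum_\sigma Z_{\sigma(1)}\cdots Z_{\sigma(q)}$ plus words that contain every $Z_i$ and repeat at least one.

Substitute $\hat h_i$ for $Z_i$, and multiply by $vP(\bar g)$ on the left and by $R(\bar g)$ on the right. The result is zero. By Lemma \ref{lem:lead}(2), it differs from the value of the sum in the statement only by words of length greater than $\ell(t)$, and these vanish.
\end{proof}

\section{Diagonal Lemma for non-nilpotent actions}\label{sec:diag}

\subsection{Rearranging top words}\label{sec:rearr}
Fix a critical $t$. A \emph{rearrangement} of a word is a word with the same letters and the same multiplicities. We first show that the order of last occurrences in a top word cannot be forced on $q$ sets of letters.

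\begin{lemma}\label{lem:jump}
Let $WQ$ be a top word, and let $D_1,\ldots,D_q$ be disjoint non-empty sets of letters, none of which occurs in $Q$. Then there are a rearrangement $U$ of $W$ and indices $i<j$ such that $UQ$ is a top word, and the last letter of $U$ from $D_j$ lies to the right of all letters of $U$ from $D_i$.
\end{lemma}

\begin{proof}
For a rearrangement $U$ of $W$, let $f_i(U)$ be the position, counted from the left, of its last letter from $D_i$. It exists by Remark \ref{rem:critical}. If the lemma fails, then
\[
f_q(U)<f_{q-1}(U)<\cdots<f_1(U)
\]
whenever $UQ$ is a top word. Among these $U$, choose one for which $(f_q(U),\ldots,f_1(U))$ is lexicographically largest.

Write $U=P\,w_q\cdots w_1\,R$, where $w_i$ starts at position $f_i(U)$ and $w_1$ is a single letter. Let $y_i\in D_i$ be the first letter of $w_i$. Apart from this occurrence of $y_i$, the word $w_i\cdots w_1R$ contains no letter from $D_i\cup\cdots\cup D_q$. If $w_i=y_iz_1\cdots z_r$, put $u_i:=[y_i,z_1,\ldots,z_r]$. Then $u_i$ is $w_i$ plus a signed sum of rearrangements of $w_i$ that do not start with $y_i$.

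Expand
\[
f:=\sum_{\sigma\in\Sym(q)}P\,u_{\sigma(q)}\cdots u_{\sigma(1)}\,R
\]
into words. The term in which $\sigma$ is the identity and $w_i$ is selected from every $u_i$ is $U$. Consider any other term $\pm U'$. Let $i$ be largest such that either $\sigma(i)\neq i$, or the word selected from $u_i$ is not $w_i$. Then $U'$ consists of $Pw_q\cdots w_{i+1}$, followed by a rearrangement of $w_i\cdots w_1$ that does not start with $y_i$, followed by $R$. Hence
\[
f_j(U')=f_j(U)\ \text{ for } j>i,\qquad f_i(U')>f_i(U).
\]
By the choice of $U$, the word $U'Q$ vanishes.

Thus $fQ-UQ$ vanishes. But $fQ$ vanishes by Lemma \ref{lem:engel}, and $UQ$ does not. This is a contradiction.
\end{proof}

Applying this $k$ times on decreasing scales, we obtain a final segment that skips a whole level.

\begin{lemma}\label{lem:gap}
Let $k\geq1$, let $\lambda:\{X_1,\ldots,X_t\}\to[q^k]$ be surjective, and let $W$ be a top word. We call $\lambda(X)$ the \emph{level} of $X$. There are a level $j$, a word $P$ and Lie monomials $u_1,\ldots,u_k$ such that:
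\begin{enumerate}
\item $Pu_1\cdots u_k$ does not vanish, and is a combination of rearrangements of $W$;
\item each $u_s$ has the form $[y_s,z_1,\ldots,z_r]$ with $r\geq0$, where $y_s$ is a letter of level greater than $j$ and $z_1,\ldots,z_r$ are letters of level less than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0,\ldots,k$ we find an interval $J_s\subseteq[q^k]$ of size $q^{k-s}$ and a top word $W_sQ_s$, which is a rearrangement of $W$, with two properties:
\begin{itemize}
\item no letter of $Q_s$ has its level in $J_s$;
\item $Q_s$ has at least $s$ occurrences of letters of level greater than $\max J_s$.
\end{itemize}
Start with $J_0:=[q^k]$, $W_0:=W$ and $Q_0$ empty.

Given the data for $s<k$, split $J_s$ into $q$ intervals $I_1<\cdots<I_q$ of equal size, and put $D_i:=\lambda^{-1}(I_i)$. Lemma \ref{lem:jump} gives a top word $UQ_s$ and indices $i<i'$. Let $Q_{s+1}$ be the final segment of $UQ_s$ that starts at the last letter from $D_{i'}$, and put $J_{s+1}:=I_i$. Then $Q_{s+1}$ has no letter from $D_i$. Its first letter lies outside $Q_s$ and has level greater than $\max I_i$, so it provides one more occurrence of the required kind.

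At the end $J_k=\{j\}$ for some $j$. Call a letter \emph{low} if its level is less than $j$. Shortening $Q_k$ if necessary, we obtain a top word with a final segment
\[
y_1w_1\,y_2w_2\cdots y_kw_k,
\]
where each $y_s$ is a letter of level greater than $j$, and each $w_s$ is a word in low letters. Move the low letters of this segment to the left, one at a time, using
\[
u_1\cdots u_s\,z=z\,u_1\cdots u_s+\sum_{r=1}^{s}u_1\cdots[u_r,z]\cdots u_s.
\]
This writes our top word as a sum of products $Pu_1\cdots u_k$ that satisfy (2) and have the same letters with the same multiplicities. At least one of them does not vanish.
\end{proof}

\subsection{Diagonal Lemma}
We now shift the configuration of Lemma \ref{lem:gap} along the indiscernible sequence. The levels are chosen so that, in each shifted copy, the letters $y_s$ of all the other copies belong to the skipped level.

\begin{theorem}[Diagonal Lemma]\label{thm:diag}
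Let $(\Gamma,V)$ be a uniformly locally nilpotent action which is not nilpotent, and let $k,m\geq1$. There are $x_\eta\in V$, for $\eta\in[m]^k$, and $a_{s,i}\in\Gamma$, for $s\in[k]$ and $i\in[m]$, such that
\begin{equation}\label{eq:diag}
x_\eta\,\hat a_{1,i_1}\cdots\hat a_{k,i_k}\neq0\iff\eta=(i_1,\ldots,i_k).
\end{equation}
In particular, the formula $x\hat y_1\cdots\hat y_k\neq0$ shatters an $m$-box.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:diag} by taking $b_S:=\sum_{\eta\in S}x_\eta$. The existence of elements satisfying \eqref{eq:diag} is a first-order statement. So we may pass to an elementary extension and work in the setting of Section \ref{sec:top}.

\smallskip
\noindent\textbf{Choice of the levels.}
Put $M:=m^k$, $b:=kM$ and $N:=q^k$. Choose a critical $t\geq2Nb$, and define
\[
\lambda(X_i):=\min\left\{\left\lceil\frac ib\right\rceil,\ \left\lceil\frac{t+1-i}b\right\rceil,\ N\right\}.
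\]
The levels increase from both ends of the alphabet towards the middle, and all $N$ levels occur. The \emph{total level} of a word is the sum of the levels of its letters, counted with multiplicity. Let $W$ be a top word of least total level. Then:
\begin{itemize}
\item[$(*)$] every word longer than $W$ vanishes, and so does every word of the same length and smaller total level.
\end{itemize}
Let $j$, $P$, $u_1,\ldots,u_k$ and $y_1,\ldots,y_k$ be given for $\lambda$ and $W$ by Lemma \ref{lem:gap}. As $j<\lambda(y_1)\leq N$, the alphabet splits into five consecutive intervals
\[
L^-<E^-<H<E^+<L^+.
\]
Here $L^-\cup L^+$ consists of the letters of level less than $j$, and may be empty. The sets $E^-$ and $E^+$ each consist of $b$ letters of level $j$. The set $H$ consists of the letters of level greater than $j$.

\smallskip
\noindent\textbf{Shifting along the sequence.}
Fix a bijection $\nu:[m]^k\to[M]$. For each $\eta\in[m]^k$ we define an increasing map $\iota_\eta$ from the alphabet to $\Q$.
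\begin{itemize}
\item Send $L^-$ below $0$ and $L^+$ above $M+2$, in the same way for all $\eta$.
\item Send $H$ into the open interval $(\nu(\eta),\nu(\eta)+1)$. Put $B_\eta:=\iota_\eta(\{y_1,\ldots,y_k\})$.
\item Send $E^-$ onto a subset of $(0,\nu(\eta))$ containing every $B_\theta$ with $\nu(\theta)<\nu(\eta)$.
\item Send $E^+$ onto a subset of $(\nu(\eta)+1,M+2)$ containing every $B_\theta$ with $\nu(\theta)>\nu(\eta)$.
\end{itemize}
The last two requirements can be met because the sets $B_\theta$ have at most $kM=b$ elements altogether. Put
\[
\bar g^\eta:=\bigl(g_{\iota_\eta(X_1)},\ldots,g_{\iota_\eta(X_t)}\bigr),\qquad
x_\eta:=v\,P(\bar g^\eta),\qquad
h_{s,\theta}:=u_s^\Gamma(\bar g^\theta).
\]
Let $a_{s,i}$ be the product, under the group operation and in any order, of the $h_{s,\theta}$ with $\theta_s=i$.

\smallskip
\noindent\textbf{Verification of \eqref{eq:diag}.}
Fix $\eta$. For each $s$ and $\theta$, the point $\iota_\theta(y_s)$ lies in the image of $\iota_\eta$. Let $u_{s,\theta}$ be obtained from $u_s$ by replacing $y_s$ with the letter $\iota_\eta^{-1}\iota_\theta(y_s)$. The other letters of $u_s$ lie in $L^-\cup L^+$, where $\iota_\theta$ and $\iota_\eta$ agree. Hence
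\[
h_{s,\theta}=u_{s,\theta}^\Gamma(\bar g^\eta).
\]
We have $u_{s,\eta}=u_s$. For $\theta\neq\eta$, the letter that replaces $y_s$ has level $j<\lambda(y_s)$.

By Lemma \ref{lem:lead}, the operator $\hat a_{s,i}$ is the value at $\bar g^\eta$ of
\[
\sum_{\theta:\ \theta_s=i}u_{s,\theta}\ +\ \text{a combination of words of length greater than }\deg u_s.
\]
By $(*)$, the longer words contribute nothing to the left-hand side of \eqref{eq:diag}. Therefore
\[
x_\eta\,\hat a_{1,i_1}\cdots\hat a_{k,i_k}=\sum v\,\bigl(Pu_{1,\theta^1}\cdots u_{k,\theta^k}\bigr)(\bar g^\eta),
\]
where the sum is over all $\theta^1,\ldots,\theta^k\in[m]^k$ such that the $s$-th coordinate of $\theta^s$ is $i_s$ for every $s$.

If some $\theta^s$ differs from $\eta$, the corresponding summand is a combination of words of length $\ell(t)$ and of smaller total level than $W$. It is zero by $(*)$. The summand with $\theta^1=\cdots=\theta^k=\eta$ is $v\,(Pu_1\cdots u_k)(\bar g^\eta)\neq0$, and it is present exactly when $\eta=(i_1,\ldots,i_k)$.
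\end{proof}

\begin{remark}
By \eqref{eq:diag}, no member of the array of kernels $\ker(\hat a_{1,i_1}\cdots\hat a_{k,i_k})$ contains the intersection of the others. So it is the chain condition for $k$-dependent groups from \cite{He16} that fails.
\end{remark}

\section{Uniformly locally nilpotent $k$-dependent groups and rings are nilpotent}\label{sec:nilp}

\subsection{Nilpotency}
A group or a ring is \emph{$c$-locally nilpotent} if each of its $t$-generated substructures has class at most $c(t)$. Let $\varphi_k(x;y_1,\ldots,y_k)$ be the formula $[x,y_1,\ldots,y_k]\neq1$ for groups, and $xy_1\cdots y_k\neq0$ for rings.

\begin{theorem}\label{thm:main}
For all $c:\N\to\N$ and $k,m\geq1$ there is $r$ with the following property. If $A$ is a $c$-locally nilpotent group or ring in which $\varphi_k$ does not shatter an $m$-box, then $A$ is nilpotent of class at most $r$.

In particular, every uniformly locally nilpotent subgroup of a $k$-dependent group, and every uniformly locally nilpotent subring of a $k$-dependent ring, is nilpotent.
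\end{theorem}

\begin{proof}
The second statement follows from the first, because $\varphi_k$ is quantifier-free. Suppose that the first fails. Then there are structures $A_r$ ($r\geq1$), all groups, all Lie rings or all associative rings, that satisfy the hypotheses and are not of class at most $2r$. We attach to each $A_r$ an action $(\Gamma_r,V_r)$ in which some product of $r$ operators is non-zero.

If $A_r$ is a ring, let $V_r$ be its additive group. Let $\Gamma_r$ be $A_r$, with the bracket $ab-ba$ in the associative case, acting by right multiplication.

If $A_r$ is a group, choose a finitely generated subgroup $\Gamma_r$ of class greater than $2r$. Let $V_r$ be a maximal abelian normal subgroup of $\Gamma_r$, with the conjugation action, so that $x\hat g=[x,g]$. As $\Gamma_r$ is nilpotent, $V_r$ is its own centralizer. Suppose that all products of $r$ operators were zero. The three subgroups lemma would give $[V_r,\gamma_r(\Gamma_r)]=1$. Hence $\gamma_r(\Gamma_r)\leq V_r$ and $\gamma_{2r}(\Gamma_r)=1$, contrary to the choice of $\Gamma_r$.

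In each case the action is $c'$-locally nilpotent for $c'(t):=c(t+1)$, and $x\hat y_1\cdots\hat y_k\neq0$ is the restriction of $\varphi_k$ to $V_r\times\Gamma_r^k$. A non-principal ultraproduct of these actions is therefore $c'$-locally nilpotent and not nilpotent. By \L o\'s's theorem, the formula $x\hat y_1\cdots\hat y_k\neq0$ does not shatter an $m$-box in it. This contradicts Theorem \ref{thm:diag}.
\end{proof}

\subsection{Nilrings and Engel conditions}
A group or a Lie ring is \emph{$n$-Engel} if $[x,y,\ldots,y]$, with $n$ copies of $y$, is always trivial.

\begin{fact}\label{fac:local}
\begin{enumerate}
\item A finitely generated associative ring satisfying $x^n=0$ is nilpotent \cite{Le}.
\item A finitely generated $n$-Engel Lie ring is nilpotent \cite{Z1,Z2}.
\item A finitely generated residually finite $n$-Engel group is nilpotent \cite{Wi}.
\item The order of a finite $t$-generated $p$-group of exponent dividing $e$ is bounded in terms of $t$ and $e$ \cite{Z1,Z2}.
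\end{enumerate}
\end{fact}

\begin{cor}\label{cor:engel}
Each of the following is nilpotent if it is $k$-dependent for some $k$, or merely if $\varphi_k$ is $k$-dependent in it for some $k$:
\begin{enumerate}
\item an associative ring satisfying $x^n=0$;
\item an $n$-Engel Lie ring;
\item an $n$-Engel group which is locally nilpotent or residually finite.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to check uniform local nilpotency. For (1) and (2), apply Fact \ref{fac:local} to the free $t$-generated ring of the variety.

For (3), recall that finitely generated nilpotent groups are residually finite. So in both cases every $t$-generated subgroup is a quotient of the largest residually finite quotient of the free $t$-generated $n$-Engel group. That quotient is nilpotent by Fact \ref{fac:local}(3).
\end{proof}

For rings there is a converse at the quantifier-free level. It comes from the following result.

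\begin{fact}[Composition Lemma, {\cite[Section 3.5]{CH}}]\label{fac:comp}
Let $\mathcal M$ be a structure, and let $\psi(x_1,\ldots,x_d)$ be a formula of an NIP reduct of $\mathcal M$. Let $y_0,\ldots,y_k$ be tuples of variables, and let $f_1,\ldots,f_d$ be functions definable in $\mathcal M$, each depending on at most $k$ of these tuples. Then $\psi(f_1,\ldots,f_d)$ is $k$-dependent as a formula in $(y_0;y_1,\ldots,y_k)$.
\end{fact}

\begin{cor}\label{cor:converse}
For a uniformly locally nilpotent ring $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is nilpotent.
\item For some $k$, every quantifier-free formula is $k$-dependent in $A$.
\item For some $k$, the formula $\varphi_k$ is $k$-dependent in $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:main}.

Suppose that $A$ has class at most $k$. An atomic formula in $y_0,\ldots,y_k$ is equivalent to $f_1+\cdots+f_d=0$, where each $f_i$ is a signed monomial of degree at most $k$. Such a monomial depends on at most $k$ of the tuples. The additive group of $A$ is stable, hence NIP, so Fact \ref{fac:comp} applies. Finally, Boolean combinations of $k$-dependent formulas are $k$-dependent \cite[Proposition 6.5]{CPT}.
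\end{proof}

\subsection{Discussion}
Uniformity cannot be omitted from Theorem \ref{thm:main}. Suitable quotients of the maximal ideal in $\mathbb C((t^{\Q}))$ are NIP commutative nilrings which are not nilpotent \cite[Section 3.1]{DDT}.

The bound on the class must also depend on $m$. The ideal generated by the variables in $\mathbb F_2[T_1,\ldots,T_r]/(T_1^2,\ldots,T_r^2)$ is finite, hence NIP. It is commutative and satisfies $x^2=0$, but it has class $r$.

We have not addressed the NTP$_2$ version of $(\dagger)$, which is also raised in \cite{DDT}. The following questions are left open as well.

\begin{problem}
\begin{enumerate}
\item Our proof uses compactness. What is the order of growth of $r$ in Theorem \ref{thm:main} as a function of $m$, for fixed $c$ and $k$?
\item Is every $k$-dependent $n$-Engel group locally nilpotent? For $k=1$ this is conjectured in \cite{DDT}. By Corollary \ref{cor:engel}, it is equivalent to ask whether every such group is nilpotent.
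\end{enumerate}
\end{problem}

\section{Locally finite $k$-dependent groups of finite exponent}\label{sec:exp}

\subsection{Preliminaries on finite groups}
For a finite group $H$, let $O_p(H)$ be its largest normal $p$-subgroup, and let $F(H)=\prod_pO_p(H)$ be its Fitting subgroup. Let $E(H)$ be the product of its components, that is, of its quasisimple subnormal subgroups. In this section $p$ and $q$ denote primes. We refer to \cite{As} for the first two parts of the next fact.

\begin{fact}\label{fac:finite}
\begin{enumerate}
\item Distinct components of $H$ commute, and $C_H(F(H)E(H))\leq F(H)$.
\item Let $B\neq1$ be an elementary abelian $q$-group acting on a finite abelian $p$-group $V$, where $p\neq q$. Then $V$ is generated by the subgroups $C_V(B_0)$ with $|B:B_0|=q$. For each $b\in B$, the operator $b-1$ is injective on its own image.
\item Up to isomorphism, there are only finitely many finite quasisimple groups of exponent dividing a given $e$. This follows from \cite{Jo}, the classification of finite simple groups, and the finiteness of Schur multipliers.
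\end{enumerate}
\end{fact}

\subsection{Virtual nilpotency}

\begin{theorem}\label{thm:exp}
Let $G$ be a locally finite group of finite exponent $e$ in which $\varphi_k$ does not shatter an $m$-box. Then $G$ has a nilpotent normal subgroup whose index and class are bounded in terms of $e$, $k$ and $m$.
\end{theorem}

\begin{proof}
Below, \emph{bounded} means bounded in terms of $e$, $k$ and $m$. Put $M:=m^k$, and let $H$ be a finite subgroup of $G$. By Fact \ref{fac:local}(4) and Theorem \ref{thm:main}, all nilpotent subgroups of $H$ have bounded class. We show that $H$ has a nilpotent normal subgroup of bounded index.

\begin{claim}\label{cla:E}
The order of $E(H)$ is bounded.
\end{claim}

\begin{proof}
By Fact \ref{fac:finite}(3), it suffices to show that $H$ has fewer than $M$ components. Otherwise choose distinct components $H_\eta$ ($\eta\in[m]^k$), and elements of $H_\eta$ with $[x_\eta,h_{1,\eta},\ldots,h_{k,\eta}]\neq1$. Put
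\[
b_S:=\prod_{\eta\in S}x_\eta,\qquad a_{s,i}:=\prod_{\eta:\ \eta_s=i}h_{s,\eta}.
\]
The components commute, so commutators are computed factor by factor. Hence we have $[b_S,a_{1,i_1},\ldots,a_{k,i_k}]\neq1$ exactly when $(i_1,\ldots,i_k)\in S$, a contradiction.
\end{proof}

\begin{claim}\label{cla:coprime}
If a $q$-subgroup $Q\leq H$ normalizes a $p$-subgroup $P\leq H$, where $p\neq q$, then $|Q:C_Q(P)|$ is bounded.
\end{claim}

\begin{proof}
View $\bar Q:=Q/C_Q(P)$ as a group of automorphisms of $P$. A maximal abelian normal subgroup of $\bar Q$ is its own centralizer and has exponent dividing $e$. So it is enough to bound the rank of an elementary abelian subgroup $A\leq\bar Q$.

The derived length $d$ of $P$ is bounded. Put $A_i:=C_A(P^{(i)})$, so that $1=A_0\leq\cdots\leq A_d=A$. We show that each $A_{i+1}/A_i$ has rank less than $M$.

Suppose not. Put $R:=P^{(i)}$, and let $B$ be a complement to $A_i$ in $A_{i+1}$. Then $B$ has rank at least $M$, acts faithfully on $R$, and centralizes $R'$. Let $y\in R$ and $b\in B$, and suppose that $z:=[y,b]$ lies in $R'$. Then $y=y^{b^q}=yz^q$, so $z=1$. It follows that $B$ acts faithfully on $V:=R/R'$. It also follows that, for $x\in R$ and $b_1,\ldots,b_k\in B$,
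\begin{equation}\label{eq:lift}
[x,b_1,\ldots,b_k]\neq1\iff(xR')\,\hat b_1\cdots\hat b_k\neq0\ \text{ in }V.
\end{equation}

By Fact \ref{fac:finite}(2) and faithfulness, the hyperplanes $B_0<B$ with $C_V(B_0)\neq C_V(B)$ have trivial intersection. So we can choose $M$ of them, $B_\eta$ ($\eta\in[m]^k$), that are the kernels of linearly independent functionals on $B$. Choose $h_\eta\in B\setminus B_\eta$ lying in $B_\theta$ for all $\theta\neq\eta$. Choose $x_\eta\in C_V(B_\eta)\setminus C_V(B)$. Then $x_\eta\hat h_\eta\neq0$, and hence $x_\eta\hat h_\eta^{\,k}\neq0$ by Fact \ref{fac:finite}(2).

Put $a_{s,i}:=\prod_{\theta:\ \theta_s=i}h_\theta$. On the $B$-invariant subgroup $C_V(B_\eta)$, this element acts as $h_\eta$ if $\eta_s=i$, and trivially otherwise. Thus \eqref{eq:diag} holds in $V$. Lift the sums $\sum_{\eta\in S}x_\eta$ to $R$, and the $a_{s,i}$ to $Q$. By \eqref{eq:lift}, the formula $\varphi_k$ shatters an $m$-box in $H$, a contradiction.
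\end{proof}

For each prime $p$ dividing $e$, put $H_p:=H/C_H(O_p(H))$. By Claim \ref{cla:coprime}, the Sylow $q$-subgroups of $H_p$ have bounded order for $q\neq p$. So a Sylow $p$-subgroup of $H_p$ has bounded index, and so does its core $O_p(H_p)$. Let $N_H$ be the intersection of $C_H(E(H))$ with the preimages of all the groups $O_p(H_p)$. It is normal in $H$, and it has bounded index by Claim \ref{cla:E}.

The group $N_H$ centralizes $E(H)$ and acts on each $O_p(H)$ as a $p$-group. Hence its image in the automorphism group of $F(H)E(H)$ is nilpotent. By Fact \ref{fac:finite}(1), we get $\gamma_r(N_H)\leq F(H)$ for some $r$. A finite $p$-group acts nilpotently on any finite $p$-group, so $[F(H),N_H,\ldots,N_H]=1$ for sufficiently many copies of $N_H$. Thus $N_H$ is nilpotent, and its class is bounded.

Finally, $G$ embeds in an ultraproduct of its finite subgroups $H$. The corresponding ultraproduct of the $N_H$ is a normal nilpotent subgroup of bounded index and class. Its intersection with $G$ is as required.
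\end{proof}

An $\omega$-categorical group is locally finite of finite exponent, by the Ryll-Nardzewski theorem. So we obtain:

\begin{cor}
An $\omega$-categorical group which is $k$-dependent for some $k$ is nilpotent-by-finite.
\end{cor}

\subsection{Example: multilinear spaces and Burnside groups}
Let $K$ be an NIP field and $k\geq2$. By \cite[Theorem 4.1]{CH}, an infinite-dimensional non-degenerate alternating $k$-linear space over $K$ is $k$-dependent and not $(k-1)$-dependent. Our results therefore apply to every group and every ring interpretable in such a space. All their uniformly locally nilpotent substructures are nilpotent, and all their locally finite subgroups of finite exponent are nilpotent-by-finite.

On the other side, let $G$ be the free Burnside group of exponent $4$ and countably infinite rank, which is discussed in \cite{DDT}. It is locally finite by Sanov's theorem, and so it is uniformly locally nilpotent. It is not nilpotent, because it maps onto the wreath product of a group of order $2$ with a countably infinite elementary abelian $2$-group. By Theorem \ref{thm:main}, for every $k$ the formula $[x,y_1,\ldots,y_k]\neq1$ shatters arbitrarily large boxes in $G$. Hence $G$ embeds in no $k$-dependent group, for any $k$.

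\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{Ch} G. Cherlin, On $\aleph_0$-categorical nilrings II, \emph{J. Symbolic Logic} 45 (1980), 291--301.

\bibitem{CH} A. Chernikov and N. Hempel, On $n$-dependent groups and fields III. Multilinear forms and invariant connected components, arXiv preprint, 2024.

\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, On $n$-dependence, \emph{Notre Dame J. Form. Log.} 60 (2019), 195--214.

\bibitem{DDT} C. d'Elb\'ee, Y. Davoust and J. Tindzogho Ntsiri, A Dubnov--Ivanov--Nagata--Higman theorem for NIP nilrings, arXiv:2610.03845.

\bibitem{DMRS} C. d'Elb\'ee, I. M\"uller, N. Ramsey and D. Siniora, Model-theoretic properties of nilpotent groups and Lie algebras, \emph{J. Algebra} 662 (2025).

\bibitem{DT} C. d'Elb\'ee and G. Traustason, Wilson conjecture for omega-categorical Lie algebras, the Kostrikin case, arXiv:2612.00351.

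\bibitem{DW} J. Derakhshan and F. O. Wagner, Nilpotency in groups with chain conditions, \emph{Quart. J. Math. Oxford} 48 (1997), 453--466.

\bibitem{He16} N. Hempel, On $n$-dependent groups and fields, \emph{Math. Log. Q.} 62 (2016), 215--224.

\bibitem{He20} N. Hempel, Almost group theory, \emph{J. Algebra} 556 (2020), 169--224.

\bibitem{Jo} G. A. Jones, Varieties and simple groups, \emph{J. Austral. Math. Soc.} 17 (1974), 163--173.

\bibitem{Kr} K. Krupi\'nski, On $\omega$-categorical groups and rings with NIP, \emph{Proc. Amer. Math. Soc.} 140 (2012), 2501--2512.

\bibitem{La} V. N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, \emph{Uspekhi Mat. Nauk} 27 (1972), no.~4, 213--214.

\bibitem{Le} J. Levitzki, On a problem of A. Kurosch, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1033--1035.

\bibitem{Ne} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954), 236--248.

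\bibitem{Sh} S. Shelah, Strongly dependent theories, \emph{Israel J. Math.} 204 (2014), 1--83.

\bibitem{Shi} A. I. Shirshov, On rings with identity relations, \emph{Mat. Sb.} 43 (1957), 277--283.

\bibitem{Wi} J. S. Wilson, Two-generator conditions for residually finite groups, \emph{Bull. London Math. Soc.} 23 (1991), 239--248.

\bibitem{Z1} E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Math. USSR-Izv.} 36 (1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, A solution of the restricted Burnside problem for $2$-groups, \emph{Math. USSR-Sb.} 72 (1992), 543--565.

\end{thebibliography}

\end{document}
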